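\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=2.7cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\GQp{G_{\Qp}}
\def\IQp{I_{\Qp}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\cC{\mathcal{C}}
\def\V{\mathbf{V}}
\def\one{\mathbf{1}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rbar{\bar{r}}
\def\bsigma{\bar{\sigma}}
\def\Runiv{R^{\Box}_{\rbar}}
\def\Runivz{R^{\Box,\psi}_{\rbar}}
\def\Rinf{R_{\infty}}
\def\Ainf{A_{\infty}}
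\def\Minf{M_{\infty}}
\def\ctimes{\mathbin{\hat{\otimes}}}
\def\st{\mathrm{st}}
\def\crys{\mathrm{cr}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cInd}{c-Ind}

\title[A short proof of the Breuil--M\'ezard conjecture]
{A short proof of the Breuil--M\'ezard conjecture for $\GL_2(\Qp)$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>2$. We give a short proof of the geometric Breuil--M\'ezard conjecture
for $2$-dimensional representations of $\GQp$, and of Tung's theorem that all
components of the potentially semi-stable deformation rings are automorphic.
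The $p$-adic local Langlands correspondence is applied only to residually
irreducible representations. The Emerton--Gee stack then reduces the conjecture
to the multiplicities of its Steinberg components, and we determine these using
a torus action on the deformation ring of a split representation. The prime
$p=3$ needs no separate treatment.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime, let $E/\Qp$ be a finite extension with integers $\O$,
uniformizer $\varpi$ and residue field $k$, and let $\rbar:\GQp\to\GL_2(k)$ be
continuous. A choice $t$ of distinct Hodge--Tate weights and of an inertial type
gives a potentially semi-stable (or potentially crystalline) lifting ring
$R_{\rbar}(t)$ and a representation $\sigma(t)$ of $\GL_2(\Zp)$. Patching
automorphic forms as in \cite{CEG+} attaches to a lattice in $\sigma(t)$ a module
whose support singles out some components of $\Spec R_{\rbar}(t)$, called
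automorphic. We reprove the following theorem of Tung \cite{Tung}.

\begin{theo}
Let $p>2$. For all $\rbar$ and $t$, every irreducible component of
$\Spec R_{\rbar}(t)$ is automorphic, and the cycle of $R_{\rbar}(t)/\varpi$ is
the one predicted by the geometric Breuil--M\'ezard conjecture.
\end{theo}

The precise statements are Theorem \ref{thm:BM} and Corollary \ref{cor:auto}.
The conjecture comes from \cite{BM}, and its geometric form from \cite{EG14}.
Kisin \cite{Kis09} proved most cases. Pa\v{s}k\=unas \cite{Pas15,Pas16} and
Hu--Tan \cite{HT} left open, among odd primes, only $p=3$ with $\rbar$ a twist of
an extension of $\one$ by the mod $p$ cyclotomic character $\omega$. Extensions
of this shape are hard because Colmez's functor kills the characters of
$\GL_2(\Qp)$. Tung deals with them by applying the functor to the whole patched
module and proving that the result is finite and faithful over the patched ring.
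For this he uses the blocks and quotient categories of \cite{Pas13}, new
computations of extensions for $p=3$, capture by crystabelline points,
Cayley--Hamilton algebras, the faithfulness theorem of \cite{EP}, and the
irreducibility of the unrestricted deformation ring.

None of these steps occurs below, and we do not use the action of $\GL_2(\Qp)$ on
the patched module. We study the \emph{defect}, the difference between the two
sides of the conjecture. Patching shows that it is an effective cycle, and that
its support is the union of the special fibres of the non-automorphic components.
We prove that it vanishes in three steps.
\begin{enumerate}
\item For irreducible $\rbar$ it vanishes by Kisin's upper bound, whose proof in
this case takes about a page.
\item The defect is the pullback of a cycle on the Emerton--Gee stack. Every
non-Steinberg component of the stack contains an irreducible point. So this cycle
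involves only Steinberg components, along which the trace is constant up to
twist.
\item Every Steinberg component contains a split point. At a split point, a
component of the lifting ring with constant trace modulo $\varpi$ also has
constant trace in characteristic $0$. A dimension count then forces $t$ to be a
twist of a weight $2$ type with trivial inertial part, and such types are checked
directly.
\end{enumerate}

The argument in (1) is that of \cite[\S\S1.5--1.7]{Kis09}, and the positivity of
the defect is due to \cite{Kis09,GK,EG14}. The principle that one point on each
component suffices is from \cite[\S8.3]{EG23}. It does not by itself avoid the
hard case, because the general point of a Steinberg component is a twist of an
extension of $\one$ by $\omega$. Step (3) is what avoids it, and we have not
found this step in the literature. The description of torus invariants by traces
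that it uses is familiar from \cite{BC,WE}. Split and non-split representations
are compared through their traces in \cite{Kis09,HT}, and special fibres in
arbitrary weight are compared with those in weight $2$ in \cite{EGPZ}.

Like \cite{Tung}, we rely on Colmez's theorem on locally algebraic vectors, on
patching, and on the automorphy of potentially diagonalizable components. The one
substantial input not used there is the basic geometry of the stack of
\cite{EG23}. It holds in every dimension and over every $p$-adic field, and is
independent of the conjecture. Theorems \ref{thm:modp}, \ref{thm:colmez},
\ref{thm:patch} and \ref{thm:stack} and Proposition \ref{prop:small} state the
results that we quote.

In \S\ref{sec:BM} we formulate the conjecture and define the defect. The upper
bound is proved in \S\ref{sec:rep} and the positivity in \S\ref{sec:patch}.
The components of the stack are studied in \S\ref{sec:stack}, and
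\S\ref{sec:main} completes the proof.

\section*{Notation}
\begin{itemize}
\item Throughout, $p>2$. We put $G=\GL_2(\Qp)$ and $K=\GL_2(\Zp)$, and $Z$ is the
centre of $G$.
\item Our normalizations are those of \cite{Tung}. The cyclotomic character
$\varepsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. Class field
theory matches $p$ with a geometric Frobenius. We write $\omega_2$ for a
fundamental character of level $2$ of the inertia group $\IQp$.
\item The rings, stacks and cycles below are compatible with finite extensions of
$E$, and we make such extensions freely.
\item $e(\cdot)$ is the Hilbert--Samuel multiplicity. For a finite module $N$, we
put $\cZ(N)=\sum_\p\ell(N_\p)\,\p$, summed over the primes of the dimension under
consideration.
\end{itemize}
Let $S$ be an $\O$-flat, equidimensional, complete noetherian local ring, and let
$N$ be a finite $S$-module without $\varpi$-torsion. By
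\cite[Proposition 2.2.13]{EG14}, in dimension $\dim S-1$ we have
\begin{equation}\label{eq:cut}
\cZ(N/\varpi)=\sum_{\q\ \mathrm{minimal}}\ell(N_\q)\,\cZ\big(S/(\q,\varpi)\big).
\end{equation}

\section{The Breuil--M\'ezard conjecture}\label{sec:BM}

A \emph{type} is a triple $t=(\lambda,\tau,*)$. Here $\lambda=(a,b)$ consists of
integers $a>b$, the representation $\tau:\IQp\to\GL_2(E)$ has open kernel and
extends to the Weil group, and $*\in\{\st,\crys\}$. A representation $r$ has type
$t$ if it is potentially semi-stable with Hodge--Tate weights $\lambda$ and
$\WD(r)|_{\IQp}\cong\tau$, and is potentially crystalline when $*=\crys$. Put
\[
\sigma(t)=\sigma^*(\tau)\otimes\Sym^{a-b-1}E^2\otimes{\det}^b,
\]
where $\sigma^*(\tau)$ is the representation of $K$ given by Henniart's appendix
to \cite{BM}. It depends on $*$ only if $\tau=\eta\oplus\eta$. In that case
$\sigma^{\crys}(\tau)=\eta\circ\det$, and $\sigma^{\st}(\tau)$ is the twist by
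$\eta\circ\det$ of the Steinberg representation of $\GL_2(\mathbb F_p)$.

The \emph{Serre weights} are the representations
$\bsigma_{n,s}=\Sym^nk^2\otimes\det^s$ with $0\le n\le p-1$ and $0\le s\le p-2$.
Let $m_{\bsigma}(t)$ be the multiplicity of $\bsigma$ in the reduction of a
$K$-stable lattice in $\sigma(t)$. For $\bsigma=\bsigma_{n,s}$ put
\[
t_{\bsigma}=t_{n,s}=\big((n+s+1,s),\one\oplus\one,\crys\big),\qquad
t_s^{\st}=\big((s+1,s),\one\oplus\one,\st\big).
\]
Then $\sigma(t_{\bsigma})$ reduces to $\bsigma$, and $\sigma(t_s^{\st})$ reduces
to $\bsigma_{p-1,s}$.

Let $\Runiv$ be the universal lifting ring of $\rbar$. By \cite{Kis08} it has a
reduced $\O$-flat quotient $R_{\rbar}(t)$ whose $\overline{\Q}_p$-points are the
lifts of type $t$. This quotient is zero or equidimensional of dimension $6$. Call
$\psi:\GQp\to\O^\times$ \emph{compatible} with $t$ if $\psi\varepsilon$ lifts
$\det\rbar$ and $\psi|_{\IQp}=\varepsilon^{a+b-1}\det\tau$. Such a $\psi$ exists
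whenever $R_{\rbar}(t)\ne0$. Fixing the determinant to be $\psi\varepsilon$ gives
rings $\Runivz$ and $R^\psi_{\rbar}(t)$. The ring $\Runivz/\varpi$ does not depend
on $\psi$.

\begin{thm}\label{thm:BM}
Let $p>2$ and let $\rbar:\GQp\to\GL_2(k)$ be continuous. There are effective
$4$-dimensional cycles $\cC_{\bsigma}(\rbar)$ of $\Runivz/\varpi$ such that, for
every type $t$ and every compatible $\psi$,
\[
\cZ\big(R^\psi_{\rbar}(t)/\varpi\big)=\sum_{\bsigma}m_{\bsigma}(t)\,
\cC_{\bsigma}(\rbar).
\]
\end{thm}

Taking multiplicities gives the numerical conjecture of \cite{BM}. It will be
convenient to let the determinant vary. As $p$ is odd, every lift of $\rbar$ is
uniquely the twist of a lift of determinant $\psi\varepsilon$ by a deformation of
the trivial character. Hence (cf.\ \cite[Lemma 4.3.1]{EG14})
\begin{equation}\label{eq:twist}
\Runiv\cong\Runivz\br{X,X'},\qquad R_{\rbar}(t)\cong R^\psi_{\rbar}(t)\br{X},
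\end{equation}
where $X'=0$ defines the unramified twists. Modulo $\varpi$, the first
isomorphism is independent of $\psi$.

\begin{definition}
The \emph{defect} of $t$ at $\rbar$ is the $5$-dimensional cycle of
$\Runiv/\varpi$
\[
\delta_{\rbar}(t)=\cZ\big(R_{\rbar}(t)/\varpi\big)-
\sum_{\bsigma}m_{\bsigma}(t)\,\cZ\big(R_{\rbar}(t_{\bsigma})/\varpi\big).
\]
\end{definition}

We call $\rbar$ \emph{tr\`es ramifi\'e of exponent $s$} if it is an extension of
a character $\bar\chi$ by $\bar\chi\omega$, with $\bar\chi|_{\IQp}=\omega^s$,
whose class in $H^1(\GQp,k(\omega))=\Qp^\times\otimes k$ is not in
$\Zp^\times\otimes k$. The following facts are classical. For (1) see
\cite{BLZ} and \cite[Th\'eor\`eme 5.2.1]{Ber}. Parts (2) and (3) follow from the
list of weakly admissible modules in \cite[\S3.1]{BM} and Kummer theory. For (4)
see \cite[Proposition 8.2]{Edi} and \cite[\S3.2.7]{KW}.

\begin{prop}\label{prop:small}
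Consider representations over $\overline{\Q}_p$.
\begin{enumerate}
\item $\rbar$ has an irreducible lift of type $t_{n,s}$ if and only if
\begin{equation}\label{eq:niveau2}
\rbar|_{\IQp}\cong\big(\omega_2^{n+1}\oplus\omega_2^{p(n+1)}\big)\otimes\omega^s.
\end{equation}
In that case $\rbar$ is absolutely irreducible, and it has such a lift induced
from a crystalline character of $G_{\Q_{p^2}}$.
\item A reducible representation of type $t_{n,s}$ is an extension of an
unramified twist of $\varepsilon^s$ by an unramified twist of
$\varepsilon^{n+s+1}$.
\item A representation has type $t_s^{\st}$ if and only if it has type $t_{0,s}$
or is an extension of $\chi$ by $\chi\varepsilon$ with $\chi\varepsilon^{-s}$
unramified.
\item If $\rbar$ is tr\`es ramifi\'e of exponent $s$, then it has a lift of type
$t_{p-1,s}$, and no lift of type $t_{0,s'}$ for any $s'$.
\end{enumerate}
\end{prop}

For absolutely irreducible $\rbar$, let $W(\rbar)$ be the set of
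$\bsigma_{n,s}$ satisfying \eqref{eq:niveau2}.

\section{Representations of $\GL_2(\Qp)$}\label{sec:rep}

\subsection{Colmez's functor}
Fix $\psi$. Colmez \cite{Col} defines an exact, covariant, $\O$-linear functor
$\V$ from smooth $\O[G]$-modules of finite length with central character $\psi$
to $\O[\GQp]$-modules of finite cardinality. If $L$ is a representation of $K$
with central character $\psi|_{\Zp^\times}$, we let $Z$ act on it by $\psi$ and
put $I(L)=\cInd_{KZ}^GL$. This is exact in $L$. For a Serre weight we have
$\End_G(I(\bsigma))=k[T]$, with $T$ the Hecke operator of \cite{BL}.

\begin{thm}\label{thm:modp}
Let $\bsigma=\bsigma_{n,s}$ have central character
$\psi|_{\Zp^\times}\bmod\varpi$.
\begin{enumerate}
\item Every $\pi$ in the domain of $\V$ is admissible, and is finite if
$\V(\pi)=0$. For $0\ne f\in k[T]$, the quotient $I(\bsigma)/f$ has finite length.
\item $\V(I(\bsigma)/T)$ is $2$-dimensional and satisfies \eqref{eq:niveau2}. If
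$f(0)\neq0$, then the constituents of $\V(I(\bsigma)/f)\otimes_k\bar k$ are
characters.
\item $U_{\bsigma}=\varprojlim_j\V(I(\bsigma)/T^j)$ is a deformation of
$\V(I(\bsigma)/T)$ to $k\br T$. The resulting map from the universal deformation
ring to $k\br T$ is surjective.
\end{enumerate}
\end{thm}

Parts (1) and (2) combine the classification of \cite{BL,Bre} with the values of
$\V$ on irreducible representations \cite[Th\'eor\`eme 0.10]{Col}. Part (3) is
\cite[Lemmas 1.5.2 and 1.5.3]{Kis09}. Its last assertion says that
$\V(I(\bsigma)/T^2)$ is not split.

Call a representation $r$ of type $t$ \emph{generic} if the irreducible smooth
representation of $G$ attached to $\WD(r)$ is infinite-dimensional.

\begin{thm}[{\cite[Th\'eor\`eme VI.6.50]{Col},
\cite[Theorems 1.1 and 1.3]{CDP}}]\label{thm:colmez}
Let $r$ be an absolutely irreducible generic representation of type $t$ and
determinant $\psi\varepsilon$, over a finite extension of $E$. There is an
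irreducible admissible unitary Banach representation $\Pi$ of $G$ with central
character $\psi$ such that:
\begin{enumerate}
\item if $\Theta$ is the unit ball of $\Pi$, then $\Theta/\varpi$ has finite
length and $\V(\Theta):=\varprojlim_j\V(\Theta/\varpi^j)$ is a lattice in $r$;
\item $\Hom_K(\sigma(t),\Pi)\ne0$.
\end{enumerate}
\end{thm}

\subsection{An upper bound}
The next proof is Kisin's, in the case where it is simplest.

\begin{prop}\label{prop:upper}
If $\rbar$ is absolutely irreducible, then
$e(R_{\rbar}(t)/\varpi)\le\sum_{\bsigma\in W(\rbar)}m_{\bsigma}(t)$.
\end{prop}

\begin{proof}
Assume that $R_{\rbar}(t)\ne0$ and choose a compatible $\psi$. Let $R$ be the
unframed universal deformation ring of $\rbar$, and let $S$ be its quotient of
type $t$ and determinant $\psi\varepsilon$. Then $R_{\rbar}(t)$ is a power series
ring over $S$ in four variables. So $S$ is reduced, $\O$-flat and equidimensional
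of dimension $2$, and we must bound $e(S/\varpi)$.

The universal deformation gives a map $\O\br{\GQp}\to M_2(R)$, which is
surjective. Indeed, the matrix units of $M_2(k)$ lift to the image, and $R$ is
topologically generated by traces \cite{Car}. Products of deformations of
$\rbar$, and their closed Galois subquotients, are therefore $M_2(R)$-modules.
Continuous Galois-equivariant maps between them are $R$-linear.

\emph{A faithful module.} Let $x$ run over the closed points of $\Spec S[1/p]$
with $r_x$ generic. A non-generic $r_x$ is a twist of an irreducible crystalline
representation whose Frobenius eigenvalues have ratio $p$. With type and
determinant fixed there are only finitely many of these. So our points $x$ are
Zariski dense.

Fix a $K$-stable lattice $L\subset\sigma(t)$. Theorem \ref{thm:colmez} gives
$\Theta_x\subset\Pi_x$ and a nonzero $G$-map $u_x:I(L)\to\Theta_x$. Let
$\alpha=(\Sigma,j)$ run over pairs of a finite set of points and a positive
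integer. For a $K$-stable lattice $L'\subset L$, let $\pi_\alpha(L')$ be the image
of $I(L')$ in $\bigoplus_{x\in\Sigma}\Theta_x/\varpi^j$, and put
\[
N(L')=\varprojlim_\alpha\V(\pi_\alpha(L'))\ \subset\ \prod_x\V(\Theta_x),
\qquad N=N(L).
\]
The terms of these systems are finite and the transition maps are surjective. As
$\rbar$ is absolutely irreducible, the lattice $\V(\Theta_x)$ is isomorphic to the
deformation given by $x$. So $N$ is a compact, $\varpi$-torsion free
$M_2(S)$-module. By exactness, $N(\varpi L)=\varpi N$.

Suppose that $N$ has zero image in some $\V(\Theta_x)$. By Theorem
\ref{thm:modp}(1), the image of $I(L)$ in each $\Theta_x/\varpi^j$ is finite. It
is then fixed by $\SL_2(\Qp)$, which has no proper subgroup of finite index. So
$\SL_2(\Qp)$ fixes the image of $u_x$, hence all of the irreducible $\Pi_x$. This
contradicts $\V(\Theta_x)\ne0$. An element of $S$ that kills $N$ thus vanishes at
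every $x$, so $N$ is faithful over $S$.

\emph{Its reduction.} Choose $K$-stable lattices
$L=L_0\supset\dots\supset L_h=\varpi L$ such that each $\bsigma_i=L_{i-1}/L_i$ is
a Serre weight. Then $N/\varpi$ is filtered with graded pieces
\[
N_i=\varprojlim_\alpha\V(Q_\alpha),\qquad
Q_\alpha=\pi_\alpha(L_{i-1})/\pi_\alpha(L_i).
\]
The $Q_\alpha$ are compatible quotients of $I(\bsigma_i)$. By admissibility the
$k[T]$-module $\Hom_G(I(\bsigma_i),Q_\alpha)$ is finite, so each quotient map
factors through some $I(\bsigma_i)/f$ with $f\ne0$. We obtain compatible
continuous surjections onto the $\V(Q_\alpha)$ from
\[
\varprojlim_{f\ne0}\V(I(\bsigma_i)/f)=
U_{\bsigma_i}\times\varprojlim_{f(0)\ne0}\V(I(\bsigma_i)/f).
\]
Every constituent of $\V(Q_\alpha)$ is isomorphic to $\rbar$. By Theorem
\ref{thm:modp}(2) the second factor maps to zero. So does the first, unless
$\V(I(\bsigma_i)/T)\cong\rbar$, which implies $\bsigma_i\in W(\rbar)$. In that
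case $N_i$ is a quotient of $U_{\bsigma_i}$, by compactness. By Theorem
\ref{thm:modp}(3), $U_{\bsigma_i}\cong(R/\p)^2$ as an $R$-module, with
$R/\p\cong k\br T$.

Hence $N/\varpi$ is finite over $S$, and its multiplicity in dimension $1$ is at
most $2\sum_{\bsigma\in W(\rbar)}m_{\bsigma}(t)$. By the topological Nakayama
lemma, $N$ is finite over $S$. It is faithful over $S$ and is an $M_2(S)$-module,
so it has length at least $2$ at each minimal prime of $S$. By \eqref{eq:cut}, the
multiplicity of $N/\varpi$ is at least $2e(S/\varpi)$.
\end{proof}

\begin{corollary}\label{cor:pd}
Every representation of type $t_{\bsigma}$ is potentially diagonalizable in the
sense of \cite[\S1.4]{BLGGT}.
\end{corollary}

\begin{proof}
For reducible representations this is \cite[Lemma 1.4.3]{BLGGT}. Otherwise the
reduction $\rbar$ is absolutely irreducible, and Proposition \ref{prop:upper}
gives $e(R_{\rbar}(t_{\bsigma})/\varpi)\le1$ for every $E$. So
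$\Spec R_{\rbar}(t_{\bsigma})[1/p]$ is geometrically irreducible. It contains the
induced lift of Proposition \ref{prop:small}(1), whose restriction to
$G_{\Q_{p^2}}$ is a sum of crystalline characters.
\end{proof}

\section{Patched modules}\label{sec:patch}

Globalize $\rbar$ and patch as in \cite[\S2]{CEG+}. At the auxiliary places above
$p$, impose a nonzero potentially Barsotti--Tate lifting ring, or one of its
components as in \cite[\S3]{Tung}. The result is a ring
$\Rinf=\Runiv\ctimes_\O\Ainf$ and a module $\Minf$ over $\Rinf\br K$. Here $\Ainf$
is a nonzero, reduced, $\O$-flat, equidimensional complete noetherian local
$\O$-algebra. For a finite $\O$-module $L$ with continuous $K$-action put
$\Minf(L)=\Minf\otimes_{\O\br K}L$, and put
$\Rinf(t)=R_{\rbar}(t)\ctimes_\O\Ainf$.

\begin{thm}\label{thm:patch}
The functor $L\mapsto\Minf(L)$ is exact, with values in finite $\Rinf$-modules.
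Let $L$ be a $K$-stable lattice in $\sigma(t)$.
\begin{enumerate}
\item $\Minf(L)$ is a $\varpi$-torsion free $\Rinf(t)$-module, which is zero or
maximal Cohen--Macaulay. It has length at most $1$ at each minimal prime of
$\Rinf(t)$.
\item If $*=\crys$ and all lifts of $\rbar$ of type $t$ are potentially
diagonalizable, then the support of $\Minf(L)$ is $\Spec\Rinf(t)$.
\end{enumerate}
\end{thm}

For exactness and (1) see \cite[\S2 and Lemma 4.18]{CEG+}, and
\cite[Proposition 5.5]{Pyv} when $*=\st$. Part (2) is
\cite[Theorem A.4.1]{BLGG}, applied as in the proof of
\cite[Corollary 5.4]{CEG+}. The conditions at the auxiliary places are potentially
diagonalizable by \cite[Lemma 4.4.1]{GK}.

Given $t$, enlarge $E$ so that the components of the generic fibres of
$R_{\rbar}(t)$ and $\Ainf$ are geometrically irreducible. By
\cite[Lemma 3.3]{BLGHT}, the components of the reduced scheme $\Spec\Rinf(t)$ are
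the completed products $C\times C'$ of a component $C$ of $\Spec R_{\rbar}(t)$ and
a component $C'$ of $\Spec\Ainf$.

\begin{definition}
The component $C$ is \emph{automorphic} if $C\times C'$ lies in the support of
$\Minf(L)$ for every $C'$.
\end{definition}

\begin{prop}\label{prop:positive}
The cycle $\delta_{\rbar}(t)$ is effective. Its support is the union of the
special fibres of the non-automorphic components of $\Spec R_{\rbar}(t)$.
\end{prop}

\begin{proof}
Let $f:\Spec\Rinf/\varpi\to\Spec\Runiv/\varpi$ be the projection, which is
faithfully flat. By Corollary \ref{cor:pd}, Theorem \ref{thm:patch} and
\eqref{eq:cut},
\[
\cZ(\Minf(\bsigma))=\cZ(\Rinf(t_{\bsigma})/\varpi)=
f^*\cZ(R_{\rbar}(t_{\bsigma})/\varpi).
\]
Using exactness and then \eqref{eq:cut} again, we get
\[
f^*\delta_{\rbar}(t)=\cZ(\Rinf(t)/\varpi)-\cZ(\Minf(L)/\varpi)
=\sum\cZ\big((C\times C')_k\big),
\]
summed over the $C\times C'$ that are not in the support of $\Minf(L)$. The
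pullbacks of distinct prime cycles are nonzero and effective, and have no common
component. Moreover $f$ maps $(C\times C')_k$ onto $C_k$. Both assertions follow.
\end{proof}

\begin{corollary}\label{cor:irred}
If $\rbar$ is absolutely irreducible, then $\delta_{\rbar}(t)=0$.
\end{corollary}

\begin{proof}
For $\bsigma\in W(\rbar)$ we have $R_{\rbar}(t_{\bsigma})\ne0$, by Proposition
\ref{prop:small}(1). So by Proposition \ref{prop:upper} the effective cycle
$\delta_{\rbar}(t)$ has multiplicity at most $0$.
\end{proof}

\section{The Emerton--Gee stack}\label{sec:stack}

Let $\X$ be the formal algebraic stack over $\O$ of rank $2$ \'etale
$(\varphi,\Gamma)$-modules for $\Qp$. By a \emph{point} we mean a point over a
finite extension of $k$, which is the same as a $2$-dimensional representation of
$\GQp$ over that field. When we work at a point, we enlarge $E$ so that it is
defined over $k$.

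\begin{thm}[Emerton--Gee]\label{thm:stack}\leavevmode
\begin{enumerate}
\item $\X_{\mathrm{red}}$ is an algebraic stack of finite type over $k$,
equidimensional of dimension $1$. Its irreducible components are geometrically
irreducible. They can be labelled $Y_{i,s}$ and $Y_s^{\st}$, with
$0\le i,s\le p-2$, so that the points of a dense open substack of each are as
follows.
\begin{itemize}
\item On $Y_{i,s}$ they are non-split extensions, not tr\`es ramifi\'e, whose sub
and quotient characters restrict to $\omega^i$ and $\omega^s$ on $\IQp$.
\item On the \emph{Steinberg component} $Y_s^{\st}$ they are tr\`es ramifi\'e of
exponent $s$.
\end{itemize}
\item For each $t$ there is a closed substack $\X(t)$ whose special fibre
$\X(t)_k$ is algebraic, of finite type, and supported on a union of components of
$\X_{\mathrm{red}}$. For each point $\rbar$, the map $\Spf\Runiv\to\X$ is versal,
and the pullback of $\X(t)$ is $\Spf R_{\rbar}(t)$.
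\item A closed substack that contains a point contains its semisimplification.
\end{enumerate}
\end{thm}

See \cite[\S5.5 and Theorem 6.5.1]{EG23} for (1),
\cite[Proposition 3.6.3 and \S4.8]{EG23} for (2), and \cite[\S6.6]{EG23} for (3).
We call the points described in (1) \emph{general}.

Let $n_Y(t)$ be the multiplicity of a component $Y$ in $\X(t)_k$. Since
$R_{\rbar}(t)$ is $\O$-flat, $n_Y(t)>0$ if and only if the general points of $Y$
have lifts of type $t$. Let $Y_{\rbar}\subset\Spec\Runiv/\varpi$ be the pullback
of $Y$. Up to power series variables, versal rings are completions of smooth
charts. So $Y_{\rbar}$ is reduced and equidimensional of dimension $5$, and it is
non-empty exactly when $\rbar\in Y$. Distinct $Y$ give schemes $Y_{\rbar}$ without
common components, and
\begin{equation}\label{eq:pullback}
\cZ\big(R_{\rbar}(t)/\varpi\big)=\sum_Yn_Y(t)\,\cZ(Y_{\rbar});
\end{equation}
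see \cite[\S8.3]{EG23}. Consequently
\begin{equation}\label{eq:global}
\delta_{\rbar}(t)=\sum_Yd_Y(t)\,\cZ(Y_{\rbar}),\qquad
d_Y(t):=n_Y(t)-\sum_{\bsigma}m_{\bsigma}(t)\,n_Y(t_{\bsigma}),
\end{equation}
where the integers $d_Y(t)$ do not depend on $\rbar$.

\begin{lemma}\label{lem:nonst}
Each $Y_{i,s}$ contains an absolutely irreducible point.
\end{lemma}

\begin{proof}
Choose $0\le n\le p-2$ with $n+s+1\equiv i\pmod{p-1}$. By Proposition
\ref{prop:small}(1), $\X(t_{n,s})_k$ has an absolutely irreducible point. It lies
on some component $Y$ with $n_Y(t_{n,s})>0$. A general point of $Y$ is reducible
and has a lift of type $t_{n,s}$. By Proposition \ref{prop:small}(1) and (2),
inertia acts by $\omega^{n+s+1}$ on its unique stable line and by $\omega^s$ on
the quotient. If it were tr\`es ramifi\'e we would have $n=0$, contrary to
Proposition \ref{prop:small}(4). So $Y=Y_{i,s}$.
\end{proof}

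\begin{lemma}\label{lem:st}
Let $Y=Y_s^{\st}$.
\begin{enumerate}
\item We have $n_Y(t_{0,s})=0$, $n_Y(t_{p-1,s})\ge1$ and $n_Y(t_s^{\st})=1$. For
$s'\ne s$ we have $n_Y(t_{s'}^{\st})=0$.
\item For every point $\rbar$ of $Y$ and every $g\in\GQp$, the universal lift $r$
satisfies
\[
(\tr r(g))^2/\det r(g)=(1+\omega(g))^2/\omega(g)\quad\text{on }Y_{\rbar}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two claims are Proposition \ref{prop:small}(4). Write a general
point of $Y$ as
$\rbar=\bar\chi\otimes\left(\begin{smallmatrix}\omega&\bar c\\0&1\end{smallmatrix}\right)$.
By Proposition \ref{prop:small}(3) and (4), its lifts of type $t_{s'}^{\st}$ are
the lifts that are extensions of $\chi$ by $\chi\varepsilon$ with
$\chi\varepsilon^{-s'}$ unramified. Such a $\chi$ lifts $\bar\chi$, so $s'=s$.
Fix one such $\chi$ and put $\psi=\chi^2$. As $p$ is odd, the determinant
$\psi\varepsilon$ allows no other $\chi$.

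By Kummer theory, the module of cocycles $Z^1(\GQp,\O(1))$ is free of rank $3$,
with reduction $Z^1(\GQp,k(\omega))$. Let $c_1,c_2,c_3$ be a basis and let $c$
lift $\bar c$. The lifts of type $t_s^{\st}$ and determinant $\psi\varepsilon$ are
exactly the specializations of the lift
\[
\chi\otimes\begin{pmatrix}1&0\\y_0&1\end{pmatrix}
\begin{pmatrix}\varepsilon&c+y_1c_1+y_2c_2+y_3c_3\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-y_0&1\end{pmatrix}
\]
over $P=\O\br{y_0,\dots,y_3}$. Thus $R^\psi_{\rbar}(t_s^{\st})$ embeds in $P$.
Since $\omega\ne\one$, a lift to the dual numbers over $k$ has at most one stable
line lifting that of $\rbar$. So it determines the $y_i$, and the embedding is
surjective. Hence $R_{\rbar}(t_s^{\st})/\varpi$ is a domain, and
$n_Y(t_s^{\st})=1$ by \eqref{eq:pullback}.

(2) By Proposition \ref{prop:small}(3), $\Spec R_{\rbar}(t_s^{\st})$ is the union
of $\Spec R_{\rbar}(t_{0,s})$ and the closed set on which
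$(\tr r)^2/\det r=(1+\varepsilon)^2/\varepsilon$. By (1) and \eqref{eq:pullback},
the generic points of $Y_{\rbar}$ lie in $\Spec R_{\rbar}(t_s^{\st})$ but not in
$\Spec R_{\rbar}(t_{0,s})$.
\end{proof}

\section{Main results}\label{sec:main}

Call $t$ \emph{exceptional} if $a=b+1$ and $\tau$ is scalar. The next proposition
is the main new step. Its proof uses nothing from
\S\S\ref{sec:rep}--\ref{sec:stack}.

\begin{prop}\label{prop:split}
Let $\rbar=\bar\chi_1\oplus\bar\chi_2$ with $\bar\chi_1\ne\bar\chi_2$, and let $C$
be an irreducible component of $\Spec R_{\rbar}(t)$. Suppose that, for every
$g\in\GQp$, the function $(\tr r(g))^2/\det r(g)$ is constant on
$(C_k)_{\mathrm{red}}$. Then $t$ is exceptional.
\end{prop}

\begin{proof}
Fix a compatible $\psi$ and an element $g_0$ with
$\bar\chi_1(g_0)\ne\bar\chi_2(g_0)$. By Hensel's lemma, every lift of $\rbar$ is
uniquely the conjugate of a lift with $r(g_0)$ diagonal by a matrix
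$\left(\begin{smallmatrix}1&u\\v&1\end{smallmatrix}\right)$, with $u,v$ in the
maximal ideal. Together with \eqref{eq:twist} this gives
$R_{\rbar}(t)=S\br{u,v,X}$. Here $S$ is the reduced $\O$-flat ring of lifts of type
$t$ and determinant $\psi\varepsilon$ with $r(g_0)$ diagonal. So
$C=\Spec B\br{u,v,X}$, where $B=S/\q$ for a minimal prime $\q$.

The ring $B$ is an $\O$-flat complete local domain of dimension $3$. It is
topologically generated by the entries $r_{ij}(g)$ of its lift. Let $A\subset B$
be the closed $\O$-subalgebra generated by the elements
\[
r_{11}(g),\qquad r_{22}(g),\qquad r_{12}(g)\,r_{21}(h)\qquad(g,h\in\GQp).
\]

\emph{Step 1: $A$ is a direct summand of the $A$-module $B$.} Conjugating by
$\left(\begin{smallmatrix}1+z&0\\0&1\end{smallmatrix}\right)$ gives a lift over the
domain $B\br z$, all of whose characteristic $0$ specializations have type $t$.
This defines a map $S\to B\br z$. Setting $z=0$ shows that its kernel, a prime
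ideal, is contained in $\q$. The kernel is therefore $\q$. We obtain
$\theta:B\to B\br z$, which fixes $r_{11}(g)$ and $r_{22}(g)$, and multiplies
$r_{12}(g)$ by $1+z$ and $r_{21}(g)$ by $(1+z)^{-1}$. Give these four entries the
weights $0,0,1,-1$.

Since $\rbar$ is split, the maximal ideal $\m$ of $B$ is generated by $\varpi$ and
the elements $r_{12}(g)$, $r_{21}(g)$ and $r_{ii}(g)-[\bar\chi_i(g)]$, where the
brackets denote Teichm\"uller lifts. Hence $\theta$ induces a map
$B_j\to B_j\br z$ for each $B_j=B/\m^j$. Let $B_{j,w}\subset B_j$ be the
$\O$-span of the monomials of weight $w$ in the entries. On it $\theta$ is
multiplication by $(1+z)^w$. The integral powers of $1+z$ are linearly independent
over $B_j$, so $B_j=\bigoplus_wB_{j,w}$ is a graded ring. Now $B_{j,0}$ is the
image of $A$. The projections to weight $0$ give, in the limit, an $A$-linear
retraction $B\to A$.

In particular $JB\cap A=J$ for every ideal $J$ of $A$. So $A$ is noetherian, and
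$A/\varpi$ embeds in $B/\varpi$.

\emph{Step 2: $A$ is finite over $\O$.} Let $\p$ be a prime of $B$ containing
$\varpi$, and compute in the domain $B/\p$. The determinant is constant, so the
hypothesis gives $(\tr r(g))^2=(\tr\rbar(g))^2$. Thus $\tr r(g)\in k$ for all $g$.
The diagonal entries of $r(g_0)$ are then $\bar\chi_1(g_0)$ and
$\bar\chi_2(g_0)$. Solving for $r_{11}(g)$ and $r_{22}(g)$ in terms of $\tr r(g)$
and $\tr r(gg_0)$ shows that they lie in $k$. So does
\[
r_{12}(g)r_{21}(h)=r_{11}(gh)-r_{11}(g)r_{11}(h).
\]
Hence $A$ has image $k$ in $B/\p$, that is, $\m\cap A\subset\p$. As this holds for
all $\p$, Step 1 shows that $\m\cap A$ is nilpotent modulo $\varpi A$. So
$A/\varpi$ is finite, and $A$ is finite over $\O$. Thus $A[1/p]$ is a finite field
extension of $E$.

\emph{Step 3: a tangent space.} Let $x$ be a closed point of $\Spec B[1/p]$, with
residue field $\kappa$. The local ring at $x$ has dimension $2$, so the space $D$
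of $\O$-linear derivations $B\to\kappa$ has dimension at least $2$ over $\kappa$.
These derivations factor through a quotient of $B$ that is finite over $\O$, so
they are continuous. They kill $A$, by Step 2. Each is therefore determined by its
values on the $r_{12}(g)$ and $r_{21}(g)$.

Suppose that some $r_{12}(g_1)r_{21}(h_1)$ is nonzero. It is a unit of $A[1/p]$,
so neither factor vanishes at $x$. A derivation in $D$ that kills $r_{12}(g_1)$
kills every $r_{21}(h)$, because $r_{12}(g_1)r_{21}(h)\in A$. It then kills every
$r_{12}(g)$, because $r_{12}(g)r_{21}(h_1)\in A$. So $\dim D\le1$, a
contradiction.

As $B$ is a domain, one of the functions $r_{12},r_{21}$ is therefore identically
zero. By symmetry we may assume that $r_{21}=0$. Then $r_{11}$ and $r_{22}$
specialize at $x$ to characters $\chi_1$ and $\chi_2$. For $\partial\in D$, the
map $g\mapsto\chi_2(g)^{-1}\partial r_{12}(g)$ is a continuous cocycle with values
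in $\kappa(\chi_1\chi_2^{-1})$, and it vanishes at $g_0$. No nonzero coboundary
vanishes at $g_0$. So $D$ embeds in $H^1(\GQp,\kappa(\chi_1\chi_2^{-1}))$. Since
$\chi_1\ne\chi_2$, local duality and the Euler characteristic formula show that
this group has dimension $1$ unless $\chi_1=\chi_2\varepsilon$. Hence $r_x$ is an
extension of $\chi_2$ by $\chi_2\varepsilon$. As $r_x$ has type $t$, the type is
exceptional.
\end{proof}

\begin{thm}\label{thm:defect}
For every $\rbar$ and every type $t$ we have $\delta_{\rbar}(t)=0$.
\end{thm}

\begin{proof}
By \eqref{eq:global} it suffices to show that $d_Y(t)=0$ for every $Y$.
Proposition \ref{prop:positive}, applied at any point of $Y$, gives $d_Y(t)\ge0$.
If $Y$ is not Steinberg, then Lemma \ref{lem:nonst} and Corollary \ref{cor:irred}
give $d_Y(t)=0$.

Suppose that $d_Y(t)>0$ for $Y=Y_s^{\st}$. By Theorem \ref{thm:stack}(3), $Y$
contains a point $\rbar=\bar\chi\omega\oplus\bar\chi$, and then
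$\delta_{\rbar}(t)\ne0$. By Proposition \ref{prop:positive}, some component $C$ of
$\Spec R_{\rbar}(t)$ has its whole special fibre inside the support of
$\delta_{\rbar}(t)$. Only Steinberg components contribute to this support, so
Lemma \ref{lem:st}(2) shows that $(\tr r)^2/\det r$ is constant on
$(C_k)_{\mathrm{red}}$. Since $\omega\ne\one$, Proposition \ref{prop:split} shows
that $t$ is exceptional.

Write $t=((b+1,b),\eta\oplus\eta,*)$. Choose $0\le s'\le p-2$ and a character
$\xi:\GQp\to1+\varpi\O$ with $\xi|_{\IQp}=\varepsilon^{b-s'}\eta$. Twisting by
$\xi^{-1}$ is the identity modulo $\varpi$, so it changes neither the special
fibres of the lifting rings nor the $m_{\bsigma}(t)$. We may therefore assume that
$t=t_{0,s'}$ or $t=t_{s'}^{\st}$. In the first case $d_Y(t)=0$ by definition. In
the second, Lemma \ref{lem:st}(1) gives
\[
d_Y(t)=n_Y(t_{s'}^{\st})-n_Y(t_{p-1,s'})\le0.
\]
Both contradict $d_Y(t)>0$.
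\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
If $R_{\rbar}(t_{\bsigma})=0$, put $\cC_{\bsigma}(\rbar)=0$. Otherwise choose
$\psi_{\bsigma}$ compatible with $t_{\bsigma}$, and put
$\cC_{\bsigma}(\rbar)=\cZ(R_{\rbar}^{\psi_{\bsigma}}(t_{\bsigma})/\varpi)$. By
\eqref{eq:twist}, the injective map on cycles given by $\p\mapsto(\p,X')$ sends
\[
\cZ\big(R^\psi_{\rbar}(t)/\varpi\big)-\sum_{\bsigma}m_{\bsigma}(t)\,
\cC_{\bsigma}(\rbar)
\]
to $\delta_{\rbar}(t)$, which is zero.
\end{proof}

\begin{corollary}\label{cor:auto}
For every $\rbar$ and $t$, all irreducible components of $\Spec R_{\rbar}(t)$ are
automorphic. Equivalently, for a $K$-stable lattice $L\subset\sigma(t)$, the
support of $\Minf(L)$ is $\Spec\Rinf(t)$.
\end{corollary}

\begin{proof}
Every component has non-empty special fibre. Apply Proposition
\ref{prop:positive} and Theorem \ref{thm:defect}.
\end{proof}

\begin{rmk}
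Theorem \ref{thm:BM} is the local input to the method of
\cite[Theorem 2.2.18]{Kis09} and \cite[Theorem 6.3]{HT}. As recorded in
\cite[\S4]{Tung}, that method then gives the following case of the
Fontaine--Mazur conjecture. Let $F$ be a totally real field in which the odd prime
$p$ is totally split, and let $\rho:G_F\to\GL_2(\O)$ be continuous and unramified
almost everywhere. Assume that $\bar\rho$ is modular, that
$\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and that $\rho$ is de Rham
with distinct Hodge--Tate weights at each place above $p$. Then a twist of $\rho$
is attached to a Hilbert modular form. For $F=\Q$, Serre's conjecture \cite{KW}
lets one assume that $\rho$ is odd in place of the modularity of $\bar\rho$. We
make no change to this global deduction.
\end{rmk}

\end{document}
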